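\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\hbar}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bn}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dx}{\mathrm d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Three-dimensional magnetic wells without microlocal analysis}
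\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helffer, Kordyukov, Raymond and V\~u Ng\d{o}c described, modulo
$O(\h^\infty)$, the lowest eigenvalues of the magnetic Laplacian on $\R^3$
when the field strength has a non-degenerate minimum. We give a short and
self-contained proof of their theorem, in the same spectral window and with the
same uniformity. After an exact factorization of the operator, one formal
recursion reduces the problem to dimension one. A quadratic form estimate shows
that the resulting quasimodes account for the whole spectrum. The proof uses
no pseudo-differential calculus, no Fourier integral operators and no
microlocalization of eigenfunctions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and context}
A charged particle trapped near a minimum of the field strength turns around a
field line, bounces along it, and drifts slowly from line to line. For the
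magnetic Laplacian $(-i\h\nabla-\bA)^2$ these motions produce the energy scales
$\h$, $\h^{3/2}$ and $\h^2$. Helffer and Kordyukov \cite{HK13} displayed the
three scales by constructing quasimodes, and conjectured the matching lower
bounds. Helffer, Kordyukov, Raymond and V\~u Ng\d{o}c \cite{HKRV} then
determined to all orders the eigenvalues below the first excited bouncing
level. There are of the order of $\h^{-1/2}$ such eigenvalues. The
two-dimensional problem had been solved in \cite{RV15,HK15}.

The proof in \cite{HKRV} goes through three microlocal Birkhoff normal forms
with two semiclassical parameters. At each stage it needs Egorov theorems,
eigenvalue counts and microlocalization estimates for the operators being
compared. Morin \cite{Mo} extended this method to fields of constant rank. We
know of no proof that proceeds otherwise.

The proof below uses only integration by parts, the harmonic oscillator, formal
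power series and the spectral theorem. It relies on no result of the papers
just cited. It does not recover the intermediate normal forms of \cite{HKRV},
which also carry information at higher energies.

\subsection{Magnetic geometry}
Let $\bA\in C^\infty(\R^3,\R^3)$ and put
\[
\alpha=\sum_jA_j\,\dx q_j,\qquad \bB=\nabla\times\bA,\qquad b=|\bB|,\qquad
\Pi=-i\h\nabla-\bA .
\]
Then $\dx\alpha(\mathbf v,\mathbf w)=\bB\cdot(\mathbf v\times\mathbf w)$ and
$\Pi\times\Pi=i\h\bB$. The magnetic Laplacian $\cL$ is the self-adjoint
operator associated with the closure of the form $\cQ(u)=\|\Pi u\|^2$ on
$C_0^\infty(\R^3)$. We write $\lambda_1\le\lambda_2\le\dots$ for its min-max
values.

\subsection{Confinement assumptions}
\begin{hyp}\label{hyp}
One has $|\nabla\bB|\le C(1+b)$ on $\R^3$ and
\[
0<b_0:=\inf b<\liminf_{|q|\to\infty}b(q).
\]
The infimum is attained at a single point $q_0$, and $\Hess_{q_0}b$ is positive
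definite.
\end{hyp}
These are the hypotheses of \cite{HKRV}, except that $\bA$ is not required to
lie in a symbol class. They hold throughout. We set $\bn=\bB/b$ and
\begin{equation}\label{constants}
\sigma=\frac{\Hess_{q_0}b(\bB,\bB)}{2b_0^2},\qquad
\theta=\sqrt{\frac{\det\Hess_{q_0}b}{\Hess_{q_0}b(\bB,\bB)}},\qquad
\tau_c=b_0\h+c\,\sigma^{1/2}\h^{3/2}.
\end{equation}

\subsection{Informal description of the proof}
Three observations shorten the argument.

First, $\cL$ is exactly a sum of two squares, $\h b$, and a potential of size
$\h^2$. Because of this, the eigenvalue equation can be written as a first
order system whose formal perturbation theory is non-degenerate. One recursion
for this system does the work of the first two normal forms of \cite{HKRV}.

Second, the remaining normal form is one-dimensional, and its generator is a
band matrix in the Hermite basis. After its large entries are deleted, it can
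be exponentiated and controlled by Gronwall's lemma.

Third, to see that no eigenvalue is missed, it suffices to know that a state of
low energy cannot be nearly orthogonal to all the quasimodes. This follows from
the same sum of squares, used at leading order only. All the high order
estimates are thus made on explicit test functions.

Several ingredients are borrowed. The scaling by $\h^{1/4}$ and the expansion
in Hermite functions come from \cite{HK13}. The field line coordinates are a
special choice of those in \cite[Section 3.1]{HKRV}; for guiding center
operators, see \cite{Ma,HK15}. The factorization is of Bochner--Kodaira type,
and bounds such as Lemma~\ref{lem:global} go back to \cite{GU,HM}. The equation
$HW=W\Lambda$ is Bloch's form of degenerate perturbation theory \cite{Bl},
symmetrized as in \cite{dC}; compare \cite{PST} for non-commuting slow
variables. Our first order system imitates the large and small components of
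the Dirac equation. The formal Birkhoff normal form is standard
\cite{Sj,CV,GP}, and the weighted estimate of the appendix is of Combes--Thomas
type \cite{CT}.

\subsection{A semiclassical eigenvalue estimate}
The following is the main theorem of \cite{HKRV}, with the meaning of
``the spectra coincide modulo $O(\h^\infty)$'' written out.

\begin{theo}\label{t:main}
There are $\zeta\in\R$ and a real function $k^\star\in C_0^\infty(\R^2)$, with
arbitrarily small support and with
$k^\star(\h^{1/2},Z)=O((\h+|Z|)^{3/2})$, such that the following holds. Let
$\mu_1<\mu_2<\dots$ be the eigenvalues of the operator on $L^2(\R_x)$
\[
\mathcal F=b_0\h+\sigma^{1/2}\h^{3/2}-\frac{\zeta}{2\theta}\h^2
+\h\Big(\frac\theta2\cK+k^\star(\h^{1/2},\cK)\Big),\qquad
\cK=\h^2D_x^2+x^2 .
\]
For every $c\in(0,3)$ and for $\h$ small enough, the spectrum of $\cL$ below
$\tau_c$ consists of finitely many simple eigenvalues, and
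\[
\lambda_m=\mu_m+O(\h^\infty)
\]
uniformly for all $m$ such that $\min(\lambda_m,\mu_m)\le\tau_c$.
\end{theo}

\subsection{Organization of the paper}
Section~\ref{s:results} derives Theorem~\ref{t:main} from a statement about
quasimodes. Section~\ref{s:exact} factorizes the operator,
Section~\ref{s:formal} contains the formal computations, and
Section~\ref{s:spectral} proves the statement about quasimodes. The appendix
proves the one conjugation lemma that we need.

We write $\eps=\h^{1/4}$ and $D_x=-i\partial_x$. The parameter $\eps$ is always
small, and constants do not depend on it.

\section{Statements of the main results}\label{s:results}

\subsection{A complete family of quasimodes}
\begin{theo}\label{t:quasi}
There is a real formal series
\begin{equation}\label{f}
f(h,Z)=\sigma^{1/2}h+\tfrac\theta2Z+(\text{terms of degree at least }2)
\end{equation}
with the following property. Let $\tilde f$ be a smooth real function with
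Taylor series $f$, and put
$\mu_m=b_0\h+\h\tilde f(\h^{1/2},(2m-1)\h)$. Fix $c\in(0,3)$ and $N\ge3$, then
any sufficiently large $M_0$, and let $M=\lfloor M_0\eps^{-2}\rfloor$. For
small $\eps$ there are $u_1,\dots,u_M\in C_0^\infty(\R^3)$ such that:
\begin{enumerate}[(a)]
\item $\|u_m\|\ge\frac12$ and $\|(\cL-\mu_m)u_m\|\le C\eps^N$ for all $m\le M$;
\item every $\psi$ in the form domain with $\cQ(\psi)\le\tau_c\|\psi\|^2$
satisfies
\[
\sum_{m\le M}|\langle\psi,u_m\rangle|^2\ge\frac{3-c}8\,\|\psi\|^2 .
\]
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{t:main}}
Let $-\zeta/(2\theta)$ be the coefficient of $h^2$ in $f$. By Borel's lemma
there is a smooth real function with Taylor series
$f-\sigma^{1/2}h-\frac\theta2Z+\frac\zeta{2\theta}h^2$. Multiply it by a cutoff
at a small scale $r_0$ to obtain $k^\star$. Then
\[
k^\star(h,Z)=O(|h|^3+|hZ|+Z^2)=O\big((h^2+|Z|)^{3/2}\big),
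\]
and $|\partial_Zk^\star|\le Cr_0\le\theta/4$. The eigenvalues of $\mathcal F$
are therefore numbers $\mu_m$ as in Theorem~\ref{t:quasi}, and
\begin{equation}\label{gap}
\mu_1=\tau_1+O(\h^2),\qquad \mu_{m+1}-\mu_m\ge\tfrac\theta2\eps^8 .
\end{equation}
Fix $c'\in(c,3)$ and $N\ge10$. Apply Theorem~\ref{t:quasi} with $c'$, taking
$M_0$ so large that $\mu_M>\tau_3$. By (b), the map
$\psi\mapsto(\langle\psi,u_m\rangle)_{m\le M}$ is injective on the spectral
subspace of $\cL$ for $(-\infty,\tau_{c'}]$. This subspace is thus finite
dimensional. By (a), a normalized eigenfunction $\psi$ with eigenvalue
$\lambda\le\tau_{c'}$ satisfies
\begin{equation}\label{pair}
|\lambda-\mu_m|\,|\langle\psi,u_m\rangle|\le C\eps^N\qquad(m\le M).
\end{equation}
For a large constant $C'$ consider the intervals
$I_m=[\mu_m-C'\eps^{N-1},\mu_m+C'\eps^{N-1}]$, $m\le M$. They are disjoint by
\eqref{gap}, and they have three properties.

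\emph{Every eigenvalue $\lambda\le\tau_{c'}$ lies in some $I_m$.} Indeed, (b)
gives an $m$ with $|\langle\psi,u_m\rangle|\ge\eps/C$, and \eqref{pair} applies.

\emph{Each $I_m$ contains at most one of these eigenvalues, counted with
multiplicity.} Otherwise some normalized combination $\psi$ of two orthonormal
eigenfunctions is orthogonal to $u_m$. By \eqref{gap} and \eqref{pair},
$\langle\psi,u_n\rangle=O(\eps^{N-8})$ for $n\ne m$. The sum in (b) is then
$O(\eps^{2N-18})$, a contradiction.

\emph{Each $I_m$ meets the spectrum of $\cL$.} This follows from (a) and the
spectral theorem.

Hence each interval lying below $\tau_{c'}$ contains exactly one eigenvalue,
which is $\lambda_m$ for the interval $I_m$. Since
$\tau_{c'}-\tau_c\gg\eps^{N-1}$, this covers every $m$ with
$\min(\lambda_m,\mu_m)\le\tau_c$. As $N$ is arbitrary, the theorem follows.
\qed

\section{An exact factorization}\label{s:exact}

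This section takes place in a small fixed neighborhood of $q_0$.

\subsection{Field line coordinates}
The function $\bn\cdot\nabla b$ vanishes at $q_0$, and its derivative along
$\bn$ there is $2\sigma>0$. Its zero set is therefore a surface $\mathsf S$
transverse to $\bn$, on which $\dx\alpha$ is an area form. Choose coordinates
$(y_1,y_2)$ on $\mathsf S$, centered at $q_0$, in which this form is
$\dx y_1\wedge\dx y_2$. After a linear change of determinant one, the Hessian
of $b|_{\mathsf S}$ at $0$ is $\theta'\,\mathrm{Id}$ for some $\theta'>0$.

Extend $y_1,y_2$ as constants along the flow of $\bn$, and let $y_3$ be the
flow time from $\mathsf S$. The closed form $\dx\alpha$ has $\bn$ in its
kernel, so it is invariant under this flow. Thus
\[
\bn=\partial_{y_3},\qquad \dx\alpha=\dx y_1\wedge\dx y_2,\qquad
\dx y=b\,\dx q .
\]
The last identity is seen on a direct orthonormal frame
$(\bn_1,\bn_2,\bn_3=\bn)$, for which $\dx\alpha(\bn_1,\bn_2)=b$. We fix such a
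smooth frame. Since $\partial_{y_3}b=0$ on $\mathsf S$,
\begin{equation}\label{b}
b=b_0+\beta(y_1,y_2)+y_3^2\rho(y),\qquad
\beta=\tfrac\theta2(y_1^2+y_2^2)+O(|y|^3),\qquad \rho(0)=\sigma,
\end{equation}
with $\beta,\rho$ smooth. Here $\theta'=\theta$, because the determinant of the
Hessian of $b$ in the coordinates $y$ is
$2\sigma\theta'^2=b_0^{-2}\det\Hess_{q_0}b$.

\subsection{A sum of squares}
For a real vector field $\mathbf v$, let
$P_{\mathbf v}=\frac12(\mathbf v\cdot\Pi+\Pi\cdot\mathbf v)$. Write
$P_j=P_{\bn_j}$ and $[\bn_1,\bn_2]=\sum_j\gamma_j\bn_j$, and define the
symmetric operators
\[
R_j=P_j-\tfrac\h2\gamma_j\qquad(j=1,2,3).
\]
\begin{lemma}\label{lem:factor}
There is a smooth real function $V$, independent of $\h$, such that
\[
\cL=(R_1+iR_2)^*(R_1+iR_2)+R_3^2+\h b+\h^2V .
\]
\end{lemma}
\begin{proof}
Let $\equiv$ denote equality up to $\h^2$ times such a function. Since
$\bn_j\cdot\Pi=P_j+\frac{i\h}2\operatorname{div}\bn_j$, we have
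$\cL=\sum(\bn_j\cdot\Pi)^*(\bn_j\cdot\Pi)\equiv\sum P_j^2$. From
$\gamma_jP_j+P_j\gamma_j=2P_{\gamma_j\bn_j}$ we get
\[
R_1^2+R_2^2+R_3^2\equiv\cL-\h P_{[\bn_1,\bn_2]} .
\]
The commutation relation
$[P_{\mathbf v},P_{\mathbf w}]
=i\h\,\dx\alpha(\mathbf v,\mathbf w)-i\h P_{[\mathbf v,\mathbf w]}$ gives
\[
i[R_1,R_2]\equiv i[P_1,P_2]=-\h b+\h P_{[\bn_1,\bn_2]} .
\]
Add these two identities.
\end{proof}

\subsection{Rescaling}\label{ss:scale}
Write $\alpha=y_1\dx y_2+\dx\vartheta$. The map
$u\mapsto b^{-1/2}e^{-i\vartheta/\h}u$ is unitary from $L^2(\dx q)$ to
$L^2(\dx y)$. It turns $R_j$ into $\sum_k\dx y_k(\bn_j)\,\pi_k+\h r_j(y)$, with
$r_j$ smooth, $r_3$ real, and
\[
\pi_1=\h D_{y_1},\qquad \pi_2=\h D_{y_2}-y_1,\qquad \pi_3=\h D_{y_3}.
\]
Next take the $\h$-Fourier transform in $y_2$, with dual variable $x$, and
substitute $y_1=x+\eps^2s$ and $y_3=\eps t$. This identifies $L^2(\R^3_y)$
unitarily with $L^2(\R^3_{s,t,x})$. With $\xi=\h D_x$, it gives
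\begin{equation}\label{y}
y=(x+\eps^2s,\ -\xi+\eps^2D_s,\ \eps t),\qquad
\pi=(\eps^2D_s,\ -\eps^2s,\ \eps^3D_t).
\end{equation}
We make this identification from now on, so functions of $y$ are functions of
the three commuting operators in \eqref{y}. By Lemma~\ref{lem:factor} and
\eqref{b}, the operator $\h^{-1}\cL-b_0$ becomes
\begin{equation}\label{H}
H=\cD^*\cD+\beta(y_1,y_2)
+\eps^2\Big((D_t+\eps r_3(y))^2+t^2\rho(y)+\eps^2V(y)\Big),
\end{equation}
where, with $z_k=\dx y_k(\bn_1+i\bn_2)$ and $r=r_1+ir_2$,
\begin{equation}\label{D}
\cD=z_1(y)D_s-z_2(y)s+\eps z_3(y)D_t+\eps^2r(y).
\end{equation}

The cyclotron and bouncing motions are described by
\[
a=z_1(0)D_s-z_2(0)s,\qquad J=D_t^2+\sigma t^2 .
\]
We have $[a,a^*]=2\operatorname{Im}(\bar z_1z_2)(0)
=2\,\dx\alpha(\bn_1,\bn_2)(q_0)=2b_0$. So $a$ is an annihilation operator, and
$s,D_s$ are linear combinations of $a,a^*$. There is an orthonormal basis
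$(\varphi_{jl})_{j,l\ge0}$ of $L^2(\R^2_{s,t})$ such that
\begin{equation}\label{basis}
a^*a\,\varphi_{jl}=2b_0j\,\varphi_{jl},\qquad
J\varphi_{jl}=(2l+1)\sigma^{1/2}\varphi_{jl}.
\end{equation}
The function $\varphi=\varphi_{00}$ is a Gaussian, even in $t$. The linear span
$\cP$ of the $\varphi_{jl}$ consists of the polynomials times $\varphi$.

\section{Formal normal form}\label{s:formal}

\subsection{Formal series}
We consider series $\sum c_{jkl}\,\eps^jx^k\xi^l$, where $\eps$ is central and
products are computed with the rule $x\xi-\xi x=i\eps^4$. The coefficients are
complex numbers (\emph{scalar series}), or elements of $\cP$, or differential
operators in $(s,t)$ with polynomial coefficients. They commute with
$\eps,x,\xi$. A finite series is called a \emph{polynomial}, and is a genuine
operator. Adjoints of series are defined term by term. In particular, if $W$
has coefficients in $\cP$, its terms are operators from $\mathcal S(\R_x)$ to
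$\mathcal S(\R^3)$, and $W^*W$ is a scalar series.

The degree of $\eps^jx^k\xi^l$ is $j+k+l$, and $\OO_n$ denotes the series with
no term of degree less than $n$. Reordering $x$ and $\xi$ only creates terms of
higher degree. Hence $\OO_j\OO_k\subset\OO_{j+k}$. If $P\in\OO_j$ is scalar and
$P'\in\OO_k$, then
\begin{equation}\label{comm}
\tfrac i\h[P,P']\in\OO_{j+k-2},
\end{equation}
and its part of degree $j+k-2$ is the Poisson bracket
$\partial_\xi P\,\partial_xP'-\partial_xP\,\partial_\xi P'$ of the leading
parts.

In \eqref{H} and \eqref{D}, replace every function of $y$ by its Taylor series
at $0$ and substitute \eqref{y}. Let
$\beta^\circ=\frac\theta2\cK+\OO_3$ be the scalar series obtained from that of
$\beta$ by putting $x$ for $y_1$ and $-\xi$ for $y_2$, in this order. Since
$\beta$ has no linear term, $\beta(y_1,y_2)-\beta^\circ\in\eps^2\OO_1$.
Therefore
\begin{equation}\label{Hformal}
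H=\cD^*\cD+\beta^\circ+\eps^2G,\qquad \cD=a+\OO_1,\qquad G=J+\OO_1 .
\end{equation}
The substitution $(\eps,t)\mapsto(-\eps,-t)$ leaves $y$, and hence $\cD$,
$\cD^*$, $\beta^\circ$ and $G$, unchanged.

\subsection{Reduction to dimension one}
\begin{proposition}\label{p:wave}
There are a series $W=\varphi+\OO_1$ with coefficients in $\cP$ and a scalar
series $\Lambda=\Lambda^*$, even in $\eps$, such that
\[
HW=W\Lambda,\qquad \Lambda=\sigma^{1/2}\eps^2+\tfrac\theta2\cK+\OO_3 .
\]
\end{proposition}
\begin{proof}
We look for $\Lambda=\beta^\circ+\eps^2E$, and introduce a second unknown
series $Y$ with coefficients in $\cP$. By \eqref{Hformal}, the equation
$HW=W\Lambda$ follows from the system
\begin{equation}\label{system}
\cD W=\eps^2Y,\qquad
\cD^*Y+GW+\eps^{-2}[\beta^\circ,W]=WE .
\end{equation}
By \eqref{comm}, the map $\eps^{-2}[\beta^\circ,\cdot\,]$ raises degrees by at
least two. Denote the parts of degree $k$ by $W_k,Y_k,E_k$. In degree $0$ the
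system is solved by $W_0=\varphi$, $Y_0=0$, $E_0=\sigma^{1/2}$. In degree
$k\ge1$ it reads
\begin{equation}\label{rec}
aW_k=F_k,\qquad
a^*Y_k+(J-\sigma^{1/2})W_k-\varphi E_k=F_k',
\end{equation}
where $F_k$ and $F'_k$ depend only on the parts of lower degree.

Under the condition $\langle W_k,\varphi\rangle=0$, the equations \eqref{rec}
have exactly one solution. To see this, let $\cP_+$ be the span of the
$\varphi_{jl}$ with $j\ge1$. The maps $a:\cP_+\to\cP$ and $a^*:\cP\to\cP_+$ are
bijections. So the first equation determines the component of $W_k$ in $\cP_+$.
In the second equation, the component along $\varphi_{0l}$ determines that of
$W_k$ if $l\ge1$, and determines $E_k$ if $l=0$. The component in $\cP_+$ then
determines $Y_k$.

By uniqueness, the solution is invariant under $(\eps,t)\mapsto(-\eps,-t)$.
Thus $\Lambda$ and $\Gamma=W^*W=1+\OO_1$ are even in $\eps$. The series
$\Gamma$ and $\Gamma\Lambda=W^*HW$ are self-adjoint. Define $\Gamma^{\pm1/2}$
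by the binomial series, and replace $W$ by $W\Gamma^{-1/2}$ and $\Lambda$ by
\[
\Gamma^{1/2}\Lambda\Gamma^{-1/2}=\Gamma^{-1/2}(\Gamma\Lambda)\Gamma^{-1/2}.
\]
The equation $HW=W\Lambda$ is preserved. The new $\Lambda$ is self-adjoint and
even, and by \eqref{comm} it differs from the old one by $\OO_5$.
\end{proof}

\subsection{Birkhoff normal form in dimension one}
\begin{proposition}\label{p:birkhoff}
There are self-adjoint scalar polynomials $T_k\in\OO_k$, $k\ge3$, and a real
series $f$ of the form \eqref{f} such that, with $T=\sum T_k$,
\[
\exp\big(\tfrac i\h\ad_T\big)\Lambda=f(\eps^2,\cK).
\]
\end{proposition}
\begin{proof}
Let $k\ge3$. Suppose that $T_3,\dots,T_{k-1}$ are constructed and even in
$\eps$, and that their sum transforms $\Lambda$ into
$f_k(\eps^2,\cK)+R+\OO_{k+1}$, with $f_k$ a real polynomial and $R$ homogeneous
of degree $k$. The transformed series is self-adjoint and even in $\eps$, so
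$R$ has real coefficients and is even in $\eps$.

Let $p$ be another real homogeneous polynomial of degree $k$, even in $\eps$,
and put $T_k=\frac12(p+p^*)$. By \eqref{comm}, adding $T_k$ to the generator
changes $R$ into $R+\theta(x\partial_\xi-\xi\partial_x)p$, modulo $\OO_{k+1}$.
The vector field $x\partial_\xi-\xi\partial_x$ generates the rotations, so $p$
can be chosen to make this expression equal to the rotation average of $R$.
Modulo $\OO_{k+1}$, that average is a real polynomial in $\eps^2$ and $\cK$.
This completes the induction.
\end{proof}

\section{Spectral reduction}\label{s:spectral}

\subsection{Weighted norms}\label{ss:norms}
Let $(e_m)_{m\ge1}$ be the Hermite basis of $L^2(\R_x)$, with
$\cK e_m=(2m-1)\h e_m$. For $p\ge0$ put
\[
\omega_m=1+(2m-1)\eps^2,\qquad
\|w\|_p^2=\sum_m\omega_m^{2p}\,|\langle w,e_m\rangle|^2 .
\]
We say that an operator $P$ on $\mathcal S(\R)$ is $\mathscr O(\eps^k)$ if for
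each $p$ there are $p'$ and $C$ such that $\|Pw\|_p\le C\eps^k\|w\|_{p'}$. This
holds whenever $P$ is a band matrix in the basis $(e_m)$, of fixed width, with
\begin{equation}\label{band}
|P_{mn}|\le C\eps^k\omega_m^d\qquad\text{for some }d .
\end{equation}
The matrices of $x$ and $\xi$ are tridiagonal, with entries at most
$\eps\,\omega_m^{1/2}$ in modulus. Consequently every scalar polynomial in
$\OO_k$ is a band matrix satisfying \eqref{band}.

\subsection{States of low energy}
\begin{lemma}\label{lem:global}
For every $u$ in the form domain,
\[
\h\int(b-C\eps^2)|u|^2\,\dx q\le(1+C\eps^2)\,\cQ(u).
\]
\end{lemma}
\begin{proof}
We may assume $u\in C_0^\infty$. By Assumption~\ref{hyp}, $\nabla\bn$ is
bounded. Using $\h b=-i\,\bn\cdot(\Pi\times\Pi)$ and integrating by parts, we
get
\[
\h\int b|u|^2=-i\int\bn\cdot\big(\overline{\Pi u}\times\Pi u\big)
+O\big(\h\|\Pi u\|\|u\|\big).
\]
The integral on the right is at most $\cQ(u)$ in modulus, and
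$2\h\|\Pi u\|\|u\|\le\eps^2\cQ(u)+\h\eps^2\|u\|^2$.
\end{proof}

Choose smooth real functions $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, such
that $\chi_0(y)=1$ for $|y|\le1$ and $\chi_0(y)=0$ for $|y|\ge2$. Put
$\chi=\chi_0(y/\sqrt\eps)$ and $\chi'=\chi_1(y/\sqrt\eps)$, extended as
constants outside the chart. Let
\[
\cR:L^2(\R^3_q)\to L^2(\R^3_{s,t,x})
\]
be multiplication by $\chi$ followed by the unitary transformations of
Section~\ref{ss:scale}. Note that $\|\cR\|\le1$.

\begin{proposition}\label{p:low}
Let $c\in(0,3)$, $\|\psi\|=1$ and $\cQ(\psi)\le\tau_c$. Then the function
$w(x)=\int(\cR\psi)(s,t,x)\,\overline{\varphi(s,t)}\,\dx s\,\dx t$ satisfies
\[
\|w\|^2\ge\frac{3-c}3,\qquad \|w\|_{1/2}\le C .
\]
\end{proposition}
\begin{proof}
Let $\mathfrak q(u)=\h^{-3/2}(\cQ(u)-b_0\h\|u\|^2)$. The IMS localization
formula has an error $O(\h^2/\eps)$ here, so
\begin{equation}\label{ims}
\mathfrak q(\chi\psi)+\mathfrak q(\chi'\psi)\le c\sigma^{1/2}+C\eps .
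\end{equation}
On the support of $\chi'$ we have $b\ge b_0+\eps/C$. Lemma~\ref{lem:global}
therefore gives
\[
\mathfrak q(\chi'\psi)\ge(C\eps)^{-1}\|\chi'\psi\|^2 .
\]
With $v=\cR\psi$, formula \eqref{H} gives
\[
\mathfrak q(\chi\psi)=\eps^{-2}\|\cD v\|^2+\eps^{-2}\langle\beta v,v\rangle
+\|(D_t+\eps r_3)v\|^2+\langle t^2\rho\,v,v\rangle+O(\eps^2).
\]
On the support of $\chi$ we have $\beta\ge\frac\theta4(y_1^2+y_2^2)$ and
$\rho=\sigma+O(\sqrt\eps)$. Apart from the $O(\eps^2)$, all the contributions to
the left side of \eqref{ims} are thus non-negative. It follows that
\begin{gather}
\|v\|^2=1+O(\eps),\qquad
\langle Jv,v\rangle\le c\sigma^{1/2}+O(\sqrt\eps),\label{e1}\\
\|\cD v\|+\|y_1v\|+\|y_2v\|=O(\eps).\label{e2}
\end{gather}
In \eqref{D}, $z_k(y)-z_k(0)=O(\sqrt\eps)$ on the support of $\chi$. Hence
\[
\|av\|\le\|\cD v\|+C\sqrt\eps\,\big(\|sv\|+\|D_sv\|\big)+C\eps .
\]
Since $\|sv\|+\|D_sv\|\le C(\|av\|+\|v\|)$, we obtain $\|av\|=O(\sqrt\eps)$ and
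$\|sv\|+\|D_sv\|=O(1)$. Now \eqref{y} and \eqref{e2} give
$\|xv\|+\|\xi v\|=O(\eps)$, so that
\[
\|w\|_{1/2}^2=\|w\|^2+\eps^{-2}\big(\|xw\|^2+\|\xi w\|^2\big)\le C .
\]
Finally, by \eqref{basis}, the operator $J+\sigma^{1/2}b_0^{-1}a^*a$ equals
$\sigma^{1/2}$ on $\varphi$ and is at least $3\sigma^{1/2}$ on $\varphi^\perp$.
Together with \eqref{e1} this yields $3\|v\|^2-2\|w\|^2\le c+O(\sqrt\eps)$,
that is, $\|w\|^2\ge\frac{3-c}2-O(\sqrt\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:quasi}}
Take $f$ from Proposition~\ref{p:birkhoff}. Let $W^{(N)}$ and $\Lambda^{(N)}$ be
the polynomials obtained from $W$ and $\Lambda$ by dropping the terms of degree
greater than $N$. Let $U$ be the unitary operator that Lemma~\ref{lem:egorov}
associates with $T_3+\dots+T_N$. We define
\[
u_m=\cR^*W^{(N)}Ue_m\qquad(m\le M).
\]
These functions are in $C_0^\infty(\R^3)$, because $W^{(N)}Ue_m$ is a Schwartz
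function.

Let $\mathcal H$ be the span of $e_1,\dots,e_M$. On $\mathcal H$ all the norms
$\|\cdot\|_p$ are equivalent, uniformly in $\eps$. By Section~\ref{ss:norms} and
Lemma~\ref{lem:egorov}, every polynomial $P\in\OO_k$ with coefficients in $\cP$
therefore satisfies
\begin{equation}\label{tame}
\|PUe\|\le C\eps^k\|e\|\qquad(e\in\mathcal H).
\end{equation}

\smallskip\noindent\emph{Proof of (a).}
Put $v_m=W^{(N)}Ue_m$, and let $\mathsf m$ be a monomial in
$\eps,s,D_s,t,D_t$. Each $y_j$ is a polynomial in $\OO_1$, so \eqref{tame} gives
$\|\,|y|^k\mathsf m\,v_m\|=O(\eps^k)$ for every $k$. Hence
\begin{equation}\label{rest}
\|g(y)\,\mathsf m\,v_m\|=O(\eps^N)\quad\text{if}\quad
|g(y)|\le C|y|^N\ \text{ or }\ |g(y)|\le C\big(|y|/\sqrt\eps\big)^{2N}.
\end{equation}
The second case covers every bounded $g$ that vanishes for $|y|\le\sqrt\eps$,
such as $1-\chi$. As $\|v_m-\varphi\,Ue_m\|=O(\eps)$ by \eqref{tame}, we get
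$\|u_m\|=\|\chi v_m\|=1+O(\eps)$.

The operator $H$ is a finite sum of terms $g(y)\mathsf m$, with $g$ smooth and
independent of $\eps$. Let $H^{(N)}$ be the polynomial obtained by replacing
each $g$ by its Taylor polynomial of degree $N$. Both $\chi(H-H^{(N)})$ and
$[H,\chi]$ are finite sums of terms covered by \eqref{rest}; for the latter,
note that the commutators of $\chi$ with $s,D_s,D_t$ are bounded functions of
$y$ vanishing for $|y|\le\sqrt\eps$. Moreover,
$H^{(N)}W^{(N)}-W^{(N)}\Lambda^{(N)}$ is a polynomial in $\OO_N$, by
Proposition~\ref{p:wave}. Thus, in $L^2$,
\begin{equation}\label{inter}
H\chi v_m=\chi W^{(N)}\Lambda^{(N)}Ue_m+O(\eps^N).
\end{equation}
By Lemma~\ref{lem:egorov} and Proposition~\ref{p:birkhoff},
\[
U^*\Lambda^{(N)}U=f^{(N)}(\eps^2,\cK)+\mathscr O(\eps^N),
\]
where $f^{(N)}$ is the Taylor polynomial of degree $N$ of $\tilde f$. Since
$(2m-1)\h=O(\eps^2)$ for $m\le M$, it follows that
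\[
\Lambda^{(N)}Ue_m=\tilde f\big(\eps^2,(2m-1)\h\big)\,Ue_m+O(\eps^N)
\]
in every norm $\|\cdot\|_p$. Inserting this in \eqref{inter} gives
$\|(\cL-\mu_m)u_m\|=O(\h\eps^N)$, uniformly for $m\le M$.

\smallskip\noindent\emph{Proof of (b).}
Let $\|\psi\|=1$ and let $w$ be as in Proposition~\ref{p:low}. For
$e\in\mathcal H$, estimate \eqref{tame} applied to $W^{(N)}-\varphi$ gives
\[
\langle\psi,\cR^*W^{(N)}Ue\rangle=\langle U^*w,e\rangle+O(\eps)\|e\| .
\]
So the vectors $(\langle\psi,u_m\rangle)_{m\le M}$ and
$(\langle U^*w,e_m\rangle)_{m\le M}$ differ by $O(\eps)$ in $\ell^2$. By
Proposition~\ref{p:low} and Lemma~\ref{lem:egorov}, $\|U^*w\|_{1/2}\le C_1$,
with $C_1$ independent of $M_0$. Since $\omega_m\ge M_0$ for $m>M$,
\[
\sum_{m\le M}|\langle U^*w,e_m\rangle|^2\ge\|w\|^2-\frac{C_1^2}{M_0}
\ge\frac{3-c}4
\]
when $M_0$ is large. This proves (b). \qed

\begin{rem}
The main theorem of \cite{HKRV}, like Theorem~\ref{t:main}, asserts only that
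$\zeta$ exists. A remark after it in the arXiv version proposes the value
$\|\nabla\nu^2(0)\|^2$, where $\nu^4=\rho|_{y_3=0}$ in our notation. We do not
claim this formula, and the recursion shows that it needs further terms.
Indeed, add to $\alpha$ the form $\delta\,y_1y_3^4\,\dx y_2$, cut off near
$q_0$, with $\delta$ small. The field changes by $O(|y||y_3|^3)$, so
$\mathsf S$, $\beta$ and $\nu$ stay the same. The series $\cD$ changes by
$\OO_4$, and $G$ by $\delta(b_0\eps^2t^4+C\eps xt^3)+\OO_3$. By \eqref{rec},
$E_2$ changes by $\delta b_0\eps^2\langle t^4\varphi,\varphi\rangle
=3\delta b_0\eps^2/(4\sigma)$. Hence the coefficient $-\zeta/(2\theta)$ of
$h^2$ in $f$ changes by $3\delta b_0/(4\sigma)$.
\end{rem}

\appendix
\section{An elementary Egorov lemma}

We use the norms of Section~\ref{ss:norms}.

\begin{lemma}\label{lem:egorov}
Let $T\in\OO_3$ be a self-adjoint scalar polynomial. There is a unitary
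operator $U$ on $L^2(\R)$ such that $\|U^{\pm1}w\|_p\le C_p\|w\|_p$ for all
$p\ge0$ and, for every scalar polynomial $P$ and every $N$,
\[
U^*PU=\sum_{j<N}\frac1{j!}\big(\tfrac i\h\ad_T\big)^jP+\mathscr O(\eps^N).
\]
\end{lemma}
\begin{proof}
The matrix of $T$ is a band matrix with $|T_{mn}|\le C\eps^3\omega_m^d$. Let
$\tilde T$ be obtained by replacing by $0$ all its entries of modulus greater
than $\eps^2$. It is Hermitian, and bounded for each norm $\|\cdot\|_p$. For
every $k$,
\[
|T_{mn}-\tilde T_{mn}|\le|T_{mn}|\big(\eps^{-2}|T_{mn}|\big)^k
\le C_k\,\eps^k\omega_m^{(k+1)d},
\]
so $T-\tilde T=\mathscr O(\eps^k)$ for every $k$. Put
$U_\eta=\exp(-i\eta\tilde T/\h)$ for $|\eta|\le1$, and $U=U_1$.

Let $\Omega$ be the diagonal matrix with entries $\omega_m$. On the band we have
$(\omega_m/\omega_n)^p=1+O(\eps^2)$. Since the entries of $\tilde T$ are at most
$\eps^2$,
\[
\|\Omega^p\tilde T\Omega^{-p}-\tilde T\|\le C_p\eps^4=C_p\h .
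\]
As $\tilde T$ is Hermitian, this gives
$\big|\frac{\dx}{\dx\eta}\|U_\eta w\|_p^2\big|\le2C_p\|U_\eta w\|_p^2$. By
Gronwall's lemma, $U_\eta=\mathscr O(1)$ with $p'=p$, uniformly in $\eta$.

By \eqref{comm}, $P_j=(\frac i\h\ad_T)^jP$ is a polynomial in $\OO_j$, hence is
$\mathscr O(\eps^j)$. Furthermore,
\[
\frac{\dx}{\dx\eta}\,U_\eta^*P_jU_\eta
=U_\eta^*\,\tfrac i\h[\tilde T,P_j]\,U_\eta
=U_\eta^*P_{j+1}U_\eta+\mathscr O(\eps^N).
\]
Integrating this relation $N$ times proves the lemma.
\end{proof}

\end{document}
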